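# The Bramson shift for small data to all orders, and fine fluctuations of the extremal process of branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mytnik, Roquejoffre and Ryzhik computed the Bramson shift of the Fisher–KPP equation with data of size $\varepsilon$ through order $1/\log\varepsilon^{-1}$. They deduced that the extremal process of branching Brownian motion has 1-stable fluctuations far from its tip. We expand the shift to all orders, also for complex data, and compute the first new coefficient. From this we obtain a uniform Edgeworth expansion to all orders in the stable limit theorem, and its exact rate of convergence. We also prove a functional limit theorem across depths, an almost sure error bound in the law of large numbers, and limit theorems for the test functions whose previously known limit is deterministic.

## 1. Introduction

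### 1.1 Setting

Consider
$$u_t=u_{xx}+u-u^2,\qquad u(0,\cdot)=g. \tag{1}$$
Let $U$ be the minimal-speed wave, normalised by
$$U''+2U'+U-U^2=0,\qquad U(-\infty)=1,\qquad U(x)=(x+k_0+o(1))e^{-x}\quad(x\to+\infty).$$
A *test function* is a bounded Borel function that vanishes on some half-line $[x_0,\infty)$. Put $m(t)=2t-\frac32\log t$. If $0\le g\le1$ is a test function, not a.e. zero, then $u(t,m(t)+x)\to U(x+\hat s[g])$ locally uniformly [Br]. The constant $\hat s[g]$ is the *Bramson shift*.

Let $x_k(t)$ be the positions in a binary branching Brownian motion with rate $1$ and variance $2t$. Let $Z=\lim_t\sum_k(2t-x_k(t))e^{x_k(t)-2t}$ be the limit of the derivative martingale. The *extremal process* $\mathcal X$ is the limit in law, jointly with $Z$, of $\sum_k\delta_{m(t)-x_k(t)}$ [ABBS, ABK]. We write $\mathbb P_z$ for its law given $Z=z$.

For a test function $\phi\ge0$, not a.e. zero, set
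$$\bar c=\frac1{\sqrt{4\pi}}\int e^x\phi(x)\,dx,\qquad \psi(x)=\frac{e^x\phi(x)}{\sqrt{4\pi}\,\bar c},\qquad \bar x=\int x\psi(x)\,dx .$$
With $\gamma$ Euler's constant, set
$$m_1=k_0+\tfrac12+\tfrac32\gamma,\qquad B=m_1-\log\bar c+\bar x,\qquad \ell=\log\varepsilon^{-1},\qquad w=2\log\ell+B.$$
Finally, $(R_s)$ is the spectrally positive 1-stable Lévy process with $\mathbb Ee^{-pR_s}=e^{sp\log p}$ for $\operatorname{Re}p\ge0$.

### 1.2 The best previous results

Mytnik, Roquejoffre and Ryzhik [MRR, Theorem 1.4] proved that, for some $\delta>0$,
$$\hat s[\varepsilon\phi]=\ell-\log\ell-\log\bar c-\frac w\ell+O(\ell^{-1-\delta}). \tag{2}$$
The first two terms were predicted by Brunet and Derrida [BD]. In [MRR], $m_1$ is written in terms of an integral $g_\infty$; comparison with Theorem 1 shows that $g_\infty=\gamma$.

From (2) they deduced [MRR, Theorem 1.5] that, under $\mathbb P_z$,
$$V_n(\phi):=e^{-n}\mathcal X(\phi(\cdot-n))-z\bar c\,(n+2\log n)\ \Longrightarrow\ z\bar c\,(R_1+\log z+m_1+\bar x). \tag{3}$$

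The law of large numbers $\mathcal X((-\infty,x])\sim\text{const}\cdot Zxe^x$ was proved in probability by Cortines, Hartung and Louidor [CHL], and almost surely by Hartung, Louidor and Wu [HLW1]. The latter authors also gave a probabilistic proof of (3) for half-lines, with an implicit centring, and identified the clusters that cause the fluctuations [HLW2]. Stable limits for other observables, namely the derivative and additive martingales, are due to Maillard and Pain [MP] and to Chen and Pain [CP].

To my knowledge, no further term in (2), no rate in (3), and no joint limit at macroscopically different depths has been proved.

### 1.3 New results

For small $\varepsilon$, let $L=L(\varepsilon)>2$ solve
$$L-2\log L=\log\varepsilon^{-1}+B. \tag{4}$$
In this variable the expansion of the shift contains no logarithms.

**Theorem 1 (all orders).** There are real numbers $\beta_j$ such that, for every $N$, as $\varepsilon\downarrow0$,
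$$e^{-\hat s[\varepsilon\phi]}=\varepsilon\bar c\,\Big(L+\sum_{j=1}^N\beta_jL^{-j}+O(L^{-N-1})\Big). \tag{5}$$
Each $\beta_j$ is a universal polynomial in the centred moments of $\psi$ of order at most $j$, and
$$\beta_1=\tfrac32-6\log2 .$$
In particular,
$$\hat s[\varepsilon\phi]=\ell-\log\ell-\log\bar c-\frac w\ell+\frac{\frac12w^2-2w+6\log2-\frac32}{\ell^2}+O\Big(\frac{\log^3\ell}{\ell^3}\Big). \tag{6}$$

Now fix $z>0$ and put
$$\varepsilon_n=\frac{e^{-n}}{z\bar c},\qquad L_n=L(\varepsilon_n)\sim n,\qquad T_n=\varepsilon_n\mathcal X(\phi(\cdot-n))-L_n,\qquad \mathcal G_0(y)=\mathbb P(R_1\le y).$$

**Theorem 2 (Edgeworth expansion).** There are bounded smooth functions $\mathcal G_j$, independent of $n$ and $z$, such that for every $N$
$$\sup_{y\in\mathbb R}\Big|\mathbb P_z(T_n\le y)-\sum_{j=0}^N\mathcal G_j(y)L_n^{-j}\Big|=O(n^{-N-1}).$$
The first correction is $\mathcal G_1(y)=-(2y+\frac72-6\log2)\,\mathcal G_0'(y)$. The Kolmogorov distance between the two sides of (3) equals
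$$4\|\mathcal G_0'\|_\infty\frac{\log n}{n}+O\Big(\frac1n\Big).$$

For $a,s>0$ define
$$f_a(s)=\frac{a\,e^{-a^2/4s}}{\sqrt{4\pi}\,s^{3/2}},\qquad \mathcal R(a)=\int_0^\infty f_a(s)\,dR_s:=-\int_0^\infty R_s\,\partial_sf_a(s)\,ds .$$
Almost surely $R_s=O(s^{5/4})$ as $s\to\infty$, so $\mathcal R$ is real analytic on $(0,\infty)$. Put
$$\mathcal Y(x)=\frac{\sqrt{4\pi}}{z}e^{-x}\mathcal X((-\infty,x])-x,\qquad Y_n(a)=\mathcal Y(na)-2\log n-\Big(k_0-1+\log\frac z{\sqrt{4\pi}}\Big).$$

**Theorem 3.** The following hold under $\mathbb P_z$.

(i) $(Y_n(a))_{a>0}\Rightarrow(\mathcal R(a))_{a>0}$ in the Skorokhod space of every compact subinterval of $(0,\infty)$.

(ii) If $\omega>0$ is nondecreasing and $\int^\infty\frac{dx}{x\omega(x)}<\infty$, then $\mathcal Y(x)=o(\omega(x))$ almost surely. In particular $\mathcal Y(x)=o((\log x)^{1+\delta})$ for every $\delta>0$.

(iii) Let $\phi$ be a real test function and let $\mu_j=\int x^je^x\phi(x)\,dx$. If $\mu_0=\dots=\mu_{k-1}=0$ for some $k\ge1$, then
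$$n^k\Big(\frac{\sqrt{4\pi}}ze^{-n}\mathcal X(\phi(\cdot-n))-\mu_1\Big)\Longrightarrow\frac{\mu_k}{k!}\,\mathcal R^{(k)}(1).$$

Part (ii) improves the bound $\mathcal Y(x)=o(x)$ of [HLW1]. It fails for $\delta=0$, because $\mathcal Y(x)/\log x\to2$ in probability. For the test functions in (iii), the limit in [MRR] is deterministic given $Z$.

**Method.** All three theorems come from one expansion, Proposition 9. Matching a wave to a solution of the heat equation is a familiar tool for large-time front asymptotics [EvS, NRR2, G], and the leading order of our matching is the picture in [MRR]. We carry it out to all orders and for complex data, which gives access to characteristic functions. Since the order is arbitrary, crude stability estimates suffice. We use neither (2) nor (3), and we do not claim that the series converge.

## 2. The shift for complex data

We use three known facts.

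**(F1)** [LS] For real $y$, $1-U(y)=\mathbb E\exp(-Ze^{-y})$.

**(F2)** [ABBS, ABK; MRR, Lemma 2.1] The measure $\mathcal X$ is a.s. finite on left half-lines. For nonzero, continuous, compactly supported $\varphi\ge0$,
$$\mathbb E_ze^{-\mathcal X(\varphi)}=\exp\big(-ze^{-\hat s[1-e^{-\varphi}]}\big).$$

**(F3)** [NRR1; MRR, Sections 3–4; see also ABK] For a test function $0\le g\le1$, not a.e. zero,
$$e^{-\hat s[g]}=\frac1{\sqrt{4\pi}}\lim_{t\to\infty}\int\big(x+\tfrac32\log(t+1)\big)_+\,e^xu(t,2t+x)\,dx .$$

Write
$$\|f\|=\int(1+|x|)|f(x)|\,dx,\qquad G_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\qquad K_t(x,y)=G_t(x-y)-G_t(x+y).$$
Then $f_a(s)=-2\partial_aG_s(a)$ is the density of the hitting time of $0$ from $a$, for Brownian motion of variance $2t$.

Call a complex test function $g$ *admissible* if $|1-g|\le1$. McKean's formula [McK],
$$u(t,x)=1-\mathbb E\prod_k\big(1-g(x-x_k(t))\big),$$
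then gives a solution of (1) with $|1-u|\le1$. In particular $\operatorname{Re}u\ge0$. The function $v(t,x)=e^xu(t,2t+x)$ solves
$$v_t-v_{xx}+e^{-x}v^2=0. \tag{7}$$
We have $|v|\le2e^x$. The Feynman–Kac formula with potential $e^{-x}v$ gives $|v(t)|\le G_t*|v(0)|$.

**Lemma 4.** Let $t_1\ge1$, and let $\tilde v$ be a bounded solution of $\tilde v_t-\tilde v_{xx}+e^{-x}\tilde v^2=\mathcal E$ on $[t_0,t_1]\times\mathbb R$. Suppose that $\mathcal E$ and $e^{-x}\tilde v$ are bounded and that $\operatorname{Re}(e^{-x}\tilde v)\ge-1/t_1$. Then, with an absolute constant $C$,
$$\|v(t_1)-\tilde v(t_1)\|\le C\sqrt{t_1}\,\Big(\|v(t_0)-\tilde v(t_0)\|+\int_{t_0}^{t_1}\|\mathcal E(t)\|\,dt\Big).$$

*Proof.* The difference solves the heat equation with source $-\mathcal E$ and absorption coefficient $e^{-x}(v+\tilde v)$, whose real part is at least $-1/t_1$. Apply the Feynman–Kac formula and the bound $\|G_t*f\|\le C(1+\sqrt t)\|f\|$. ∎

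**Lemma 5.** For admissible $g$ the limit
$$\mathcal C[g]=\frac1{\sqrt{4\pi}}\lim_{t\to\infty}\int xv(t,x)\,dx$$
exists. With $M=1+\|e^xg\|$,
$$\Big|\sqrt{4\pi}\,\mathcal C[g]-\int xv(t,x)\,dx\Big|\le CM^2t^{-1/4}\qquad(t\ge2). \tag{8}$$
The functional $\mathcal C$ is continuous for the norm $\|e^xg\|$ and satisfies $\mathcal C[g(\cdot-d)]=e^d\mathcal C[g]$. For $g$ as in (F3), $\mathcal C[g]=e^{-\hat s[g]}$.

*Proof.* Fix $t\ge2$ and let $a=2\log t$. Stopping the Feynman–Kac formula at $-a$ gives, for $x>-a$,
$$|v(t,x)|\le2e^{-a}\int_0^tf_{x+a}(r)\,dr+\int_{-a}^\infty K_t(x+a,y+a)\,|v(0,y)|\,dy .$$
For $x,y\ge0$ we have $K_t(x,y)\le Cxy\,t^{-3/2}$ and $\int_0^\infty K_t(x,y)\,dx\le Cy\,t^{-1/2}$. Using also $|v|\le2e^x$ for $x\le-a$, we obtain
$$|v(t,x)|\le CM(1+|x|)\,t^{-3/2}\log^2t,\qquad \int|v(t,x)|\,dx\le CMt^{-1/2}\log t. \tag{9}$$
For $x\le0$ use $e^{-x}|v|^2\le Ce^{x/8}|v|^{7/8}$. The first bound in (9) then gives
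$$\int|x|e^{-x}|v|^2\,dx\le CM^2t^{-5/4}.$$
Since $\frac d{dt}\int xv=-\int xe^{-x}v^2$, the limit exists and (8) holds.

Continuity follows from (8) and Lemma 4. By (9), changing the weight $x$ by $O(\log t)$ does not change the limit. Also $\int_{-\infty}^0|xv|\,dx\to0$ by dominated convergence. These two facts give the translation rule and, with (F3), the last claim. ∎

**Lemma 6.** For every complex test function $\varphi$ with $\operatorname{Re}\varphi\ge0$,
$$\mathbb E_ze^{-\mathcal X(\varphi)}=\exp\big(-z\,\mathcal C[1-e^{-\varphi}]\big). \tag{10}$$

*Proof.* Both sides are continuous under bounded pointwise convergence of functions vanishing on a common right half-line. So (F2) gives (10) for all test functions $\varphi\ge0$.

Now let $\varphi=\sum_{k=1}^3\theta_k\varphi_k$ with $\varphi_k\ge0$. By McKean's formula and (8), both sides of (10) are holomorphic on $\{\operatorname{Re}\theta_k>0\}$. They agree for positive $\theta_k$ and are continuous up to the boundary. Take $\theta=(1,i,-i)$. ∎

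## 3. A general expansion

### 3.1 Hypotheses

Fix $0<\alpha_-<\alpha_+$ and $Q\ge0$. We consider a family of admissible data $g$. Each member comes with a small number $h>0$, a number $\alpha\in[\alpha_-,\alpha_+]$, and linear functionals $\sigma_0,\sigma_1,\dots$ on $C^\infty(\mathbb R)$. **All constants and exponents in this section are uniform over the family.**

Put $\rho(x)=h^2e^xg(x)$ and $F_j(s)=\sigma_j(a\mapsto f_a(s))$. We assume the following.

**(H1)** $|\rho(x)|\le Ch^{-Q}\exp\big(-\operatorname{dist}(x,[\alpha_-/h,\alpha_+/h])\big)$.

**(H2)** For each $J\ge0$ there are $C$ and $p$ such that, for all smooth $\chi$,
$$|\sigma_J(\chi)|\le C\|\chi\|_{C^p[\alpha,\alpha_+]},\qquad\Big|\int\rho(x)\chi(hx)\,dx-\sum_{j=0}^Jh^j\sigma_j(\chi)\Big|\le Ch^{J+1}\|\chi\|_{C^p(\mathbb R)} .$$

**(H3)** The function $F:=F_0$ satisfies $\operatorname{Re}F>0$ and $|F|\ge cf_\alpha$ on $(0,\infty)$.

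### 3.2 Functions of slow time

Let $\langle s\rangle=2+s^{-1}+\log_+s$. Let $\mathcal A$ be the algebra of smooth functions $A$ on $(0,\infty)$ such that, for every $k\ge0$, $|(s\partial_s)^kA|\le\langle s\rangle^{p_k}$ for some $p_k$. It is closed under $\partial_s$ and contains $\log f_\alpha$.

Put $\mathcal D=f_\alpha\mathcal A$. Equivalently, $D\in\mathcal D$ if $|(s\partial_s)^kD|\le\langle s\rangle^{p_k}f_\alpha$ for all $k$. Such a function vanishes to infinite order at $0$, and it and all its derivatives are bounded and integrable.

By (H2), $F_j\in\mathcal D$. By (H3), $f_\alpha/F\in\mathcal A$. Hence
$$\mathcal D=F\mathcal A,\qquad b:=\log F\in\mathcal A,\qquad|\operatorname{Im}b|<\pi/2,\qquad\operatorname{Re}b\le C .$$

**Lemma 7.** The half-derivative
$$\partial^{1/2}D(s)=\frac1{\sqrt\pi}\int_0^s(s-r)^{-1/2}D'(r)\,dr$$
maps $\mathcal D$ to $\mathcal D$.

*Proof.* By scaling, $s\partial_s\,\partial^{1/2}=\partial^{1/2}(s\partial_s-\frac12)$. So it suffices to show $|\partial^{1/2}D|\le\langle s\rangle^pf_\alpha$ for some $p$.

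For $s\le1$, this follows from $r^{-p}e^{-\alpha^2/4r}\le Cs^{-p}e^{-\alpha^2/4s}$ for $r\le s$.

For $s\ge1$, the integral over $[s/2,s]$ is $O(s^{-2}\langle s\rangle^p)$. The integral over $[0,s/2]$ equals
$$(s/2)^{-1/2}D(s/2)-\frac12\int_0^{s/2}(s-r)^{-3/2}D(r)\,dr=O(s^{-3/2}).\qquad∎$$

### 3.3 Profiles in a complex strip

Let $\Sigma=\{y=r+i\vartheta:|\vartheta|<\pi/2\}$. By (F1), $U$ is holomorphic in $\Sigma$, continuous on $\overline\Sigma$, and satisfies $|1-U|\le1$. The function $\zeta_0=e^yU$ solves $\zeta_0''=U\zeta_0=e^{-y}\zeta_0^2$.

Let $\mathcal Z$ be the space of holomorphic functions $\zeta$ on $\Sigma$ for which there is a polynomial $\Pi\zeta$ such that, for all $k\ge0$ and uniformly in $\vartheta$,
$$\zeta^{(k)}(y)=O(e^r)\quad(r\le0),\qquad(\zeta-\Pi\zeta)^{(k)}(y)=O(e^{-r/2})\quad(r\ge0).$$
This space is closed under differentiation. If $\zeta_1,\zeta_2\in\mathcal Z$, then $e^{-y}\zeta_1\zeta_2\in\mathcal Z$, with zero polynomial part.

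**Lemma 8.**

(a) $\zeta_0\in\mathcal Z$ and $\Pi\zeta_0=y+k_0$.

(b) For each $\xi\in\mathcal Z$ there is $\zeta\in\mathcal Z$ with $\zeta''-2U\zeta=\xi$.

(c) $\operatorname{Re}U(y)\ge c\min(1,e^{-r})$ on $\Sigma$, for some $c>0$.

*Proof.* We first describe $U$ at the two ends of the strip. By (F1), for $r\ge0$,
$$|U(y)|\le\mathbb E\min(2,Ze^{-r})\le CU(r)\le C(1+r)e^{-r}. \tag{11}$$

For the left end, note that $q=1-U$ solves $q''+2q'-q=-q^2$. With $\nu=\sqrt2-1$, this equation has the series solution $\sum_{k\ge1}c_ke^{k\nu y}$, where $c_1=1$ and
$$(k^2\nu^2+2k\nu-1)\,c_k=-\sum_{0<i<k}c_ic_{k-i}.$$
The factor on the left exceeds $1$ for $k\ge2$. So $|c_k|\le4^k$, by comparison with the Catalan numbers, and the series converges for very negative $r$. The equilibrium $q=q'=0$ is a saddle with a one-dimensional unstable manifold, so near $-\infty$ the function $1-U$ is a real translate of the series. By the identity theorem, $U\to1$ as $r\to-\infty$, uniformly on $\overline\Sigma$.

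*Claim.* Suppose that $\zeta$ is holomorphic on $\Sigma$, that $\zeta=O(e^r)$ as $r\to-\infty$, and that $\zeta''-\kappa U\zeta=\xi\in\mathcal Z$ with $\kappa\in\{1,2\}$. Then $\zeta\in\mathcal Z$.

On the left, the equation gives $\zeta''=O(e^r)$, and interpolation along horizontal lines gives $\zeta'=O(e^r)$. Gronwall's inequality along these lines, with (11), shows that $\zeta$ and $\zeta'$ grow at most polynomially on the right, uniformly in $\vartheta$. Hence $\zeta''-\Pi\xi=O(e^{-r/2})$ there. The function
$$\zeta(y)-\int_0^\infty t\,(\zeta''-\Pi\xi)(y+t)\,dt$$
has second derivative $\Pi\xi$, so it is a polynomial. This gives the required bounds for $k\le2$. Higher derivatives follow by differentiating the equation, first for $\zeta_0$, using $U=e^{-y}\zeta_0$, and then for general $\zeta$. The claim is proved.

(a) Apply the claim to $\zeta_0$. Its polynomial part is read off on the real axis.

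(b) On $\Sigma\cap\{r<-r_0\}$ define
$$\mathcal T\xi(y)=\int_{-r_0-1}^ye^{\sqrt2(y-y')}\int_0^\infty e^{-\sqrt2t}\,\xi(y'-t)\,dt\,dy'.$$
This is a right inverse of $\partial_y^2-2$. Since $\sqrt2>1$, it is bounded on holomorphic functions for the norm $\sup|e^{-y}\xi|$, uniformly in $r_0$. For large $r_0$, the equation $\zeta=\mathcal T(\xi+2(U-1)\zeta)$ is therefore solvable by contraction. Continue the solution to $\Sigma$ by the linear differential equation and apply the claim.

(c) The bound holds for very negative $r$, since $U\to1$. For large $r$, part (a) gives
$$e^r\operatorname{Re}U=(r+k_0)\cos\vartheta+\vartheta\sin\vartheta+o(1)\ge\cos\vartheta+\vartheta\sin\vartheta+o(1)\ge1+o(1).$$
By compactness it remains to exclude a point $y\in\overline\Sigma$ with $\operatorname{Re}U(y)=0$. At such a point (F1) gives $\exp(-Ze^{-y})=1$ a.s. Taking $k$th powers gives $U(y-\log k)=0$ for all integers $k\ge1$, which contradicts $U\to1$. ∎

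The function $\zeta_*=\zeta_0-\zeta_0'\in\mathcal Z$ satisfies
$$\zeta_*''=2U\zeta_*,\qquad\Pi\zeta_*=y+k_0-1.$$

### 3.4 The inner and outer expansions

Let $\mathcal V$ be the space of finite sums of functions $D(s)\,\zeta(x-b(s))$, with $D\in\mathcal D$ and $\zeta\in\mathcal Z$. The profiles $\zeta$ are required to be the same for all members of the family.

The space $\mathcal V$ is closed under $\partial_s$ and $\partial_x$. It is also closed under $(V,V')\mapsto e^{-x}VV'$, because $e^{-x}=F^{-1}e^{-(x-b)}$. The polynomial part $\Pi V$ is a polynomial in $x$ with coefficients in $\mathcal D$. The map $\Pi$ commutes with both derivatives and annihilates the products $e^{-x}VV'$.

**Inner terms.** We construct $v_j\in\mathcal V$ for $j\ge0$. Write
$$P_j=\Pi v_j,\qquad D_j(s)=P_j(s,0)\in\mathcal D,$$
and let all objects with negative index be zero. We require
$$\partial_x^2v_j-e^{-x}\sum_{i=0}^jv_iv_{j-i}=\partial_sv_{j-2}, \tag{12}$$
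$$\partial_xP_j(s,0)=F_j-\partial^{1/2}D_{j-1}. \tag{13}$$

Take $v_0=F\zeta_0(x-b)=e^xU(x-b)$. For $j\ge1$, equation (12) prescribes $(\partial_x^2-2U(x-b))v_j$ as an element of $\mathcal V$ built from earlier terms. Solve it term by term with Lemma 8(b).

Adding $D(s)\zeta_*(x-b)$ to $v_j$ preserves (12) and adds $D$ to $\partial_xP_j(s,0)$. By Lemma 7, a suitable $D\in\mathcal D$ therefore achieves (13). The first two steps give
$$D_0=F\,(k_0-\log F),\qquad D_1=(F_1-\partial^{1/2}D_0)\,(k_0-1-\log F). \tag{14}$$

**Outer terms.** For $X>0$ put
$$W_j(s,X)=\sigma_j\big(K_s(X,\cdot)\big)+\int_0^sD_{j-1}(s-r)f_X(r)\,dr .$$
This solves $\partial_sW_j=\partial_X^2W_j$. The $X$-derivatives of the integral of orders $2k$ and $2k+1$ are
$$\int_0^sD_{j-1}^{(k)}(s-r)f_X(r)\,dr\qquad\text{and}\qquad-2\int_0^sD_{j-1}^{(k+1)}(s-r)G_r(X)\,dr ,$$
and both are bounded. So $W_j$ is smooth up to $X=0$, and
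$$|\partial_X^kW_j|\le\langle s\rangle^{p_{j,k}},\qquad W_j(s,0)=D_{j-1},\qquad\partial_XW_j(s,0)=F_j-\partial^{1/2}D_{j-1}. \tag{15}$$
Since $\int_0^\infty XK_s(X,a)\,dX=a$ and $\int_0^\infty Xf_X(r)\,dX=1$, we also have
$$\int_0^\infty XW_j(s,X)\,dX=\sigma_j(\mathrm{id})+\int_0^sD_{j-1}(r)\,dr, \tag{16}$$
where $\mathrm{id}(a)=a$.

**Matching.** For all $j\ge0$,
$$P_j(s,x)=\sum_{k=0}^{j+1}\frac{x^k}{k!}\,\partial_X^kW_{j+1-k}(s,0). \tag{17}$$
Indeed, applying $\Pi$ to (12) gives $\partial_x^2P_j=\partial_sP_{j-2}$. The right side of (17) satisfies the same recursion, by the heat equation and $W_0(s,0)=0$. By (13) and (15), the two sides have the same value and slope at $x=0$. Induction on $j$ proves (17).

### 3.5 Justification

**Proposition 9.** Under (H1)–(H3), for every $N\ge0$, as $h\to0$,
$$\sqrt{4\pi}\,h^2\,\mathcal C[g]=\sum_{j=0}^{N+1}h^{j-1}\sigma_j(\mathrm{id})+\sum_{j=0}^Nh^j\int_0^\infty D_j(s)\,ds+O(h^{N+1}).$$

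*Proof.* Fix integers $q\ge3$ and $J\ge N+2$, to be chosen at the end. Put $\Lambda=\log(1/h)$. Write $\tilde O(A)$ for $O(A\Lambda^p)$ with some $p$, and $O(h^\infty)$ for a quantity that is $O(h^k)$ for every $k$. The implied constants and $p$ may depend on $q$ and $J$. Note that $e^{-c\Lambda^2}=O(h^\infty)$.

We use slow time $s=h^2t$ and work on $[t_0,t_1]$, where
$$s_0=h^2t_0=\Lambda^{-2},\qquad t_1=h^{-q},\qquad s_1=h^2t_1 .$$
Let $\eta$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
$$v^{\rm in}=\sum_{j=0}^Jh^jv_j(s,x),\qquad v^{\rm out}=\sum_{j=0}^{J+1}h^{j-1}W_j(s,hx),$$
$$\tilde v=\eta(x-\Lambda^2)\,v^{\rm in}+\big(1-\eta(x-\Lambda^2)\big)\,v^{\rm out}.$$

*Step 1: pointwise bounds.* On $[s_0,s_1]$, every element of $\mathcal A$, including $b$, is $\tilde O(1)$. So each $V\in\mathcal V$ satisfies
$$V=\tilde O\big(\min(e^x,|F|)\big)\qquad(x\le\Lambda^2+1). \tag{18}$$
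Likewise $\Pi V=\tilde O(|F|)$ on $[0,\Lambda^2+1]$. Since $\operatorname{Re}b\le C$, both $V-\Pi V$ and its $x$-derivative are $O(h^\infty)$ for $x\ge\Lambda^2$.

Taylor's formula, (15) and (17) give
$$v^{\rm out}=\sum_{j=0}^Jh^jP_j+\tilde O(h^{J+1})\qquad(0\le x\le\Lambda^2+1), \tag{19}$$
and the same estimate for the $x$-derivative. Thus $v^{\rm in}-v^{\rm out}$ and its $x$-derivative are $\tilde O(h^{J+1})$ on $[\Lambda^2,\Lambda^2+1]$.

*Step 2: the residual.* By (12), inserting $v^{\rm in}$ in (7) leaves $h^{J+1}$ times a polynomial in $h$ with coefficients in $\mathcal V$. The function $v^{\rm out}$ solves the heat equation exactly and is $\tilde O(h^{-1})$. On $x\ge\Lambda^2$ all quadratic terms have norm $O(h^\infty)$, because of the factor $e^{-x}$. The terms containing derivatives of $\eta$ are controlled by Step 1. So the residual $\mathcal E$ of $\tilde v$ satisfies
$$\|\mathcal E(t)\|=\tilde O(h^{J+1})\qquad(t_0\le t\le t_1).$$

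*Step 3: the sign condition.* Lemma 8(c) gives $\operatorname{Re}v_0\ge c\min(e^x,|F|)$. By (18), for small $h$ we get $\operatorname{Re}\tilde v\ge0$ on $x\le\Lambda^2$. On $x\ge\Lambda^2$ we have $e^{-x}\tilde v=O(h^\infty)$. Hence Lemma 4 applies.

*Step 4: the initial error.* Let $I=[\alpha_-/2h,\,2\alpha_+/h]$. By (H1) and Gaussian tails,
$$\big\|\mathbf 1_{I^c}\,G_t*|v(0)|\big\|=O(h^\infty)\qquad(t\le t_0).$$
Outside $I$ we have $e^{-x}|v|^2\le2\,G_t*|v(0)|$. On $I$ we have $e^{-x}|v|^2\le Ce^{-\alpha_-/2h}h^{-2Q-4}$. Duhamel's formula therefore gives
$$\|v(t_0)-G_{t_0}*v(0)\|=O(h^\infty).$$
Applying (H2) to $\chi=G_{s_0}(hx-\cdot)$ gives, uniformly in $x$,
$$G_{t_0}*v(0)(x)=\sum_{j=0}^{J+1}h^{j-1}\sigma_j\big(G_{s_0}(hx-\cdot)\big)+\tilde O(h^{J+1}).$$

The function $\tilde v(t_0)$ differs from $\mathbf 1_I$ times this sum by $O(h^\infty)$ in norm. Indeed, the reflected Gaussians and the Gaussian tails outside $I$ carry a factor $e^{-c\Lambda^2}$. The inner part and the integral terms of the $W_j$ are negligible because elements of $\mathcal D$ are $O(h^\infty)$ on $(0,s_0]$. Since $\|\mathbf 1_I\|=O(h^{-2})$,
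$$\|v(t_0)-\tilde v(t_0)\|=\tilde O(h^{J-1}).$$

*Step 5: conclusion.* Lemma 4 gives $\|v(t_1)-\tilde v(t_1)\|=\tilde O(h^{J-1-3q/2})$. By (18) and (19),
$$\int x\,\tilde v(t_1,x)\,dx=\int_0^\infty x\,v^{\rm out}(s_1,x)\,dx+\tilde O\big(s_1^{-3/2}+h^{J+1}\big).$$
Evaluate the last integral by (16), and use $\int_{s_1}^\infty|D_j|=\tilde O(s_1^{-1/2})$. Finally apply (8), with $M=O(h^{-Q-4})$. We obtain
$$\sqrt{4\pi}\,h^2\mathcal C[g]=\sum_{j=0}^{J+1}h^{j-1}\Big(\sigma_j(\mathrm{id})+\int_0^\infty D_{j-1}\Big)+\tilde O\big(h^{J-1-3q/2}+h^{q/2-1}+h^{q/4-2Q-8}\big).$$
Choose first $q$, then $J$, so that all three exponents exceed $N+1$. The terms with $j>N+1$ are $O(h^{N+1})$. ∎

## 4. Proof of Theorem 1

### 4.1 The expansion

Write $f=f_1$. The substitution $r=1/4s$ turns $f(s)\,ds$ into $\pi^{-1/2}r^{-1/2}e^{-r}\,dr$. Since $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma-2\log2$, the entropy of $f$ is
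$$H:=-\int_0^\infty f\log f\,ds=\tfrac12\log4\pi+\tfrac32\gamma+\tfrac12 .$$
Put
$$\kappa=k_0+H,\qquad h=1/L(\varepsilon),\qquad d=L(\varepsilon)-\bar x-\kappa .$$
Equation (4) says exactly that $\sqrt{4\pi}\,h^2e^d\,\varepsilon\bar c=1$.

For $\tau\in\Sigma$ with $|\tau|\le2$, take $g=1-\exp(-\varepsilon e^\tau\phi(\cdot-d))$. For $\tau=0$ we also allow $g=\varepsilon\phi(\cdot-d)$. In both cases
$$\rho(x)=e^\tau\psi(x-d)\,(1+O(\varepsilon)).$$
Here $\varepsilon=O(h^\infty)$ and $\psi(x)\le Ce^{-|x|}$. So Taylor's formula verifies (H1)–(H3), with $\alpha=1$, $F=e^\tau f$ and
$$\sigma_j(\chi)=e^\tau\,\frac{\chi^{(j)}(1)}{j!}\int(x-\bar x-\kappa)^j\psi(x)\,dx .$$

We have $b=\tau+\log f$. By induction in the construction of Section 3.4, $e^{-\tau}D_j$ is a polynomial in $\tau$ and in the centred moments of $\psi$ of order at most $j$, with universal coefficients in $\mathcal D$.

Define
$$\Psi(\theta)=\frac{\mathcal C[1-e^{-\theta\phi}]}{\theta\bar c}\qquad(\operatorname{Re}\theta\ge0,\ \theta\ne0).$$
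Proposition 9 and the translation rule give polynomials $\tilde A_j$ such that, uniformly in $\tau$,
$$\Psi(\varepsilon e^\tau)=h^{-1}+\sum_{j=0}^N\tilde A_j(\tau)h^j+O(h^{N+1}). \tag{20}$$
The same expansion, with $\tau=0$, holds for $e^{-\hat s[\varepsilon\phi]}/(\varepsilon\bar c)$. By (14), $\tilde A_0(0)=-\kappa+k_0+H=0$. This proves (5), with $\beta_j=\tilde A_j(0)$.

### 4.2 The coefficient $\beta_1$

Take $\tau=0$. The Laplace transform of $f_a$ is $e^{-a\sqrt p}$, so $\partial_af_a=-\partial^{1/2}f_a$. Hence $F_1=\kappa\,\partial^{1/2}f$. With $\Theta=f\,(H+\log f)$, formula (14) gives
$$\beta_1=\int_0^\infty D_1\,ds=\int_0^\infty\Big(\text{const}+\tfrac32\log s+\frac1{4s}\Big)\,\partial^{1/2}\Theta\,ds .$$

For $p>0$, integration by parts and the Beta integral give
$$\int_0^\infty s^{-p}\,\partial^{1/2}\Theta\,ds=\frac{\Gamma(p+\frac12)}{\Gamma(p)}\int_0^\infty s^{-p-1/2}\,\Theta\,ds .$$
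Both sides are analytic for $p>-\frac12$. We use the identity at $p=0$, its derivative at $p=0$, and the identity at $p=1$. With $r=1/4s$ this yields
$$\begin{aligned}\beta_1&=\sqrt\pi\int_0^\infty\Big(\tfrac18s^{-3/2}-\tfrac32s^{-1/2}\Big)\Theta\,ds\\&=\int_0^\infty(r-3)\Big(\tfrac32\gamma+\tfrac12+3\log2+\tfrac32\log r-r\Big)e^{-r}\,dr .\end{aligned}$$
The integrals of $(r-3)e^{-r}$ against $1$, $\log r$ and $r$ are $-2$, $1+2\gamma$ and $-1$. Hence $\beta_1=\frac32-6\log2$.

Finally, (4) gives $L=\ell+w+2w/\ell+O(\ell^{-2}\log^2\ell)$. Taking logarithms in (5) gives (6). ∎

### 4.3 The expansion for complex amplitudes

For small $\theta\ne0$ with $\operatorname{Re}\theta\ge0$, let $L(\theta)$ solve (4) with $\theta$ in place of $\varepsilon$ and with $\operatorname{Re}L>2$. There is at most one such solution, because the derivative of $L-2\log L$ has positive real part on that half-plane.

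For $\theta=\varepsilon e^\tau$ with $h(1+|\tau|)$ small, the solution is $L(\theta)=(1+y)/h$, where
$$y-2h\log(1+y)=-h\tau .$$
By the implicit function theorem, $y$ is $h\tau$ times an analytic function of $(h,h\tau)$ near the origin. So there are polynomials $A_j$, independent of $N$, such that
$$L(\theta)+\sum_{j=1}^N\beta_jL(\theta)^{-j}=h^{-1}+\sum_{j=0}^NA_j(\tau)h^j+O\big(h^{N+1}(1+|\tau|)^{N+2}\big). \tag{21}$$
The first two are $A_0=-\tau$ and $A_1=\beta_1-2\tau$.

For real $\tau$, compare (20) with the real expansion at the point $\varepsilon e^\tau$. This shows that the polynomials $\tilde A_j$ and $A_j$ coincide. Now use (20) and (21) with $\varepsilon=|\theta|$ and $\tau=i\arg\theta$. We get, uniformly in $\arg\theta$,
$$\Psi(\theta)=L(\theta)+\sum_{j=1}^N\beta_jL(\theta)^{-j}+O\big(|\log|\theta||^{-N-1}\big)\qquad(\theta\to0,\ \operatorname{Re}\theta\ge0). \tag{22}$$
The imaginary axis is included by continuity of $\mathcal C$.

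## 5. Proof of Theorem 2

Let $h=1/L_n$ and $\Lambda=\log(1/h)$. By (10) and the translation rule, for $p=i\xi$,
$$\mathbb E_ze^{-pT_n}=\exp\big(-p\,[\Psi(p\varepsilon_n)-L_n]\big). \tag{23}$$
Define $Q_j$ by the formal identity in $h$
$$\exp\Big(-p\sum_{j\ge1}A_j(\log p)h^j\Big)=1+\sum_{j\ge1}Q_j(p)h^j .$$
Each $Q_j$ is $p$ times a polynomial in $p$ and $\log p$. Since $|e^{p\log p}|=e^{-\pi|\xi|/2}$, we may set
$$\mathcal G_j(y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{py+p\log p}\,Q_j(p)\,\frac{dp}p\qquad(j\ge1).$$

These functions are real and smooth, have bounded derivatives, and vanish at $\pm\infty$. The Fourier transform of $\mathcal G_j'$ is $e^{p\log p}Q_j(p)$. It lies in the Sobolev space $H^1(d\xi)$, so $\mathcal G_j'\in L^1$.

Let $\mathcal G=\sum_{j=0}^{N+1}h^j\mathcal G_j$, let $\widehat{\mathcal G}(\xi)=\int e^{-i\xi y}\,d\mathcal G(y)$, and let $q=N+4$. Esseen's smoothing inequality [P, Chapter V] gives
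$$\sup_y|\mathbb P_z(T_n\le y)-\mathcal G(y)|\le C\int_{|\xi|\le h^{-q}}\frac{|\mathbb E_ze^{-i\xi T_n}-\widehat{\mathcal G}(\xi)|}{|\xi|}\,d\xi+Ch^q\|\mathcal G'\|_\infty .$$
We split the integral into three ranges.

* **$|\xi|\le h^q$.** By (22) and (23), both transforms are $1+O\big(|\xi|(h^{-1}+|\log|\xi||^C)\big)$. This range contributes $O(h^{q-1})$.
* **$h^q\le|\xi|\le\Lambda^2$.** Here $\log p=O(\Lambda)$. By (21) and (22) at order $N+1$, the transforms differ by $|\xi|\,\tilde O(h^{N+2})$. This range contributes $\tilde O(h^{N+2})$.
* **$\Lambda^2\le|\xi|\le h^{-q}$.** Again $\log p=O(\Lambda)$, so the exponent in (23) is $p(\log p+o(1))$. Both transforms are $O(e^{-|\xi|})$, and this range contributes $O(h^\infty)$.

Dropping the term $h^{N+1}\mathcal G_{N+1}$ proves the expansion.

For the first correction, $Q_1=p(2\log p-\beta_1)$. Integrating $\partial_pe^{py+p\log p}$ along the imaginary axis gives
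$$\frac1{2\pi i}\int e^{py+p\log p}\log p\,dp=-(y+1)\,\mathcal G_0'(y).$$
Hence $\mathcal G_1=-(2y+2+\beta_1)\,\mathcal G_0'$, as stated.

Finally, (4) gives
$$V_n(\phi)=z\bar c\,\big(T_n+\delta_n+\log z+m_1+\bar x\big),\qquad\delta_n=2\log\frac{L_n}n=\frac{4\log n}n+O\Big(\frac1n\Big).$$
By the case $N=0$, the Kolmogorov distance in (3) is
$$\sup_y|\mathcal G_0(y-\delta_n)-\mathcal G_0(y)|+O(1/n)=\delta_n\|\mathcal G_0'\|_\infty+O(1/n).\qquad∎$$

## 6. Proof of Theorem 3

### 6.1 Two elementary facts

First, if $F\in\mathcal D$ and $\operatorname{Re}F>0$, then
$$\mathbb E\exp\Big(-\int_0^\infty F\,dR\Big)=\exp\int_0^\infty F\log F\,ds . \tag{24}$$
For step functions this follows from independence of increments. Summation by parts shows that Riemann sums on $[0,S]$ converge a.s. to $-\int F'R\,ds$ as the mesh tends to $0$ and then $S\to\infty$. The formula for $2\operatorname{Re}F$ gives the uniform integrability needed to pass to the limit.

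Second, suppose that random vectors $X_n$ and $X$ satisfy
$$\mathbb Ee^{-X_{n,1}-i\xi\cdot X_n}\to\mathbb Ee^{-X_1-i\xi\cdot X}\qquad\text{for all real }\xi,$$
where $X_{n,1}$ and $X_1$ are the first coordinates and the expectations are finite. Then $X_n\Rightarrow X$. Indeed, the laws weighted by $e^{-x_1}$ converge weakly by Lévy's theorem. So the unweighted laws converge vaguely to a probability measure, hence weakly.

### 6.2 Joint transforms

Fix $0<\underline a<\overline a$. Consider finitely many points $a_i\in[\underline a,\overline a]$, with $a_1$ the smallest, and complex numbers $\theta_i$. Both may depend on $n$. Assume
$$\operatorname{Re}\theta_i\ge0,\quad\operatorname{Re}\theta_1=1,\quad\sum|\theta_i|\le Cn^6,\quad\Big|\sum\theta_i\chi(a_i)\Big|\le C\|\chi\|_{C^2[a_1,\overline a]} .$$
Let $n^{-6}\le\eta\le2$. Put $h=1/n$, define $d$ by $e^d=zn^2/(\sqrt{4\pi}\,\eta)$, and set
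$$\varphi=\frac{\eta\sqrt{4\pi}}z\sum_i\theta_ie^{-na_i}\mathbf 1_{(-\infty,na_i]},\qquad g=1-e^{-\varphi(\cdot-d)} .$$

Then $d=O(\log n)$ and $\|\varphi\|_\infty\le Ce^{-cn}$. With $\psi_0(x)=e^x\mathbf 1_{x\le0}$,
$$\rho(x)=\big(1+O(e^{-cn})\big)\sum_i\theta_i\,\psi_0(x-d-na_i).$$
Since $\int x^j\psi_0=(-1)^jj!$, Taylor's formula gives (H1) and (H2), with
$$\alpha=a_1+d/n,\qquad\sigma_j(\chi)=(-1)^j\sum_i\theta_i\,\chi^{(j)}(a_i+d/n).$$
Hypothesis (H3) holds because $F=\sum_i\theta_if_{a_i+d/n}$ has real part at least $f_\alpha$.

Proposition 9 with $N=0$, together with (14), gives
$$z\,\mathcal C[1-e^{-\varphi}]=\eta\Big(\sum_i\theta_i(na_i+d-1+k_0)-\int F\log F\,ds+O(1/n)\Big).$$
By (10) and the definition of $Y_n$, uniformly in all these parameters,
$$\mathbb E_z\exp\Big(-\eta\sum_i\theta_iY_n(a_i)\Big)=\exp\Big(\eta\log\eta\sum_i\theta_i+\eta\int F\log F\,ds+O(\eta/n)\Big). \tag{25}$$

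Take $\eta=1$ and fix the $a_i$ and $\theta_i$. By dominated convergence and Section 6.1, the finite-dimensional distributions of $Y_n$ converge to those of $\mathcal R$.

### 6.3 Tightness and a maximal inequality

Let $\Delta$ be $Y_n(\underline a)$, or $Y_n(\overline a)$, or a second difference
$$\delta^{-2}\big(Y_n(a+\delta)-2Y_n(a)+Y_n(a-\delta)\big),\qquad[a-\delta,a+\delta]\subset[\underline a,\overline a],\quad\delta\ge cn^{-3}.$$
For $0\le\xi\le1$ and $n^{-6}\le\eta\le1$, put
$$\Xi=\exp\big(-\eta Y_n(\underline a)-i\eta\xi\Delta\big).$$
Formula (25) applies to both $\Xi$ and $|\Xi|^2$, and $\int F\log F$ is uniformly bounded. Therefore
$$\operatorname{Re}\mathbb E_z\Xi=1+\eta\log\eta+O(\eta),\qquad\mathbb E_z|\Xi|^2=1+2\eta\log\eta+O(\eta).$$
The logarithms cancel, and we get $\mathbb E_z|1-\Xi|^2\le C\eta$.

For all $r\ge0$ we have $|1-re^{i\vartheta}|^2\ge\frac12(1-\cos\vartheta)$. So $\mathbb E_z(1-\cos\eta\xi\Delta)\le C\eta$. Integrating over $\xi\in[0,1]$ gives $\mathbb P_z(|\Delta|\ge2/\eta)\le C\eta$. Thus
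$$\mathbb P_z(|\Delta|\ge\lambda)\le C/\lambda\qquad(0<\lambda\le n^6). \tag{26}$$

Let $I_k$ be the piecewise linear interpolation of $Y_n$ on the partition of $[\underline a,\overline a]$ into $2^k$ equal cells. Choose $k_n$ with $n^3\le2^{k_n}<2n^3$. The quantity $\|I_k-I_{k-1}\|_\infty$ is at most $C4^{-k}$ times the largest of $2^{k-1}$ variables $|\Delta|$. By (26), for $1\le\lambda\le n$ and $1\le k\le k_n$,
$$\mathbb P_z\big(\|I_k-I_{k-1}\|_\infty>\lambda2^{-k/2}\big)\le C2^{-k/2}/\lambda .$$
Hence, with probability at least $1-C/\lambda$,
$$\|I_0\|_\infty\le\lambda,\qquad\|I_k-I_{k-1}\|_\infty\le\lambda2^{-k/2}\quad(1\le k\le k_n).$$
On this event $\|I_{k_n}\|_\infty\le C\lambda$, and $I_{k_n}$ lies in a compact subset of $C[\underline a,\overline a]$ that depends only on $\lambda$.

It remains to control $Y_n$ between grid points. The function $e^x(\mathcal Y(x)+x)$ is nondecreasing. In the variable $x=na$ the finest grid has mesh $O(n^{-2})$, and on our event $\mathcal Y(x)+x=O(n)$ at its points. So on each finest cell $[a',a'']$,
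$$Y_n(a')-C/n\le Y_n(a)\le Y_n(a'')+C/n .$$
For fixed $\lambda$, equicontinuity now gives $\|Y_n-I_{k_n}\|_\infty\to0$ uniformly on the event. This proves tightness, and hence (i).

The same estimates give, for large $n$,
$$\mathbb P_z\Big(\sup_{[\underline a,\overline a]}|Y_n|>C\lambda\Big)\le C/\lambda\qquad(1\le\lambda\le n). \tag{27}$$

### 6.4 Proof of (ii)

The assumption gives $\sum_k1/\omega(2^k)<\infty$. By monotonicity, $k=o(\omega(2^k))$.

Fix $\delta>0$. Apply (27) on $[1,2]$, with $n=2^k$ and $\lambda=\min(\delta\omega(2^k),2^k)$. By the Borel–Cantelli lemma, almost surely, for all large $k$,
$$\sup_{2^k\le x\le2^{k+1}}|\mathcal Y(x)|\le C\delta\,\omega(2^k)+O(k).$$
Letting $\delta\downarrow0$ along a sequence proves (ii).

### 6.5 Proof of (iii)

Let $\Delta_n$ be the left side in (iii). Fix $\theta$ with $\operatorname{Re}\theta=1$ and fix $\xi\in\mathbb R$. Repeat Section 6.2 with $\eta=1$ and
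$$\varphi(x)=\frac{\sqrt{4\pi}}ze^{-n}\big(\theta\,\mathbf 1_{x\le n}+i\xi n^k\phi(x-n)\big).$$
Because $\mu_0=\dots=\mu_{k-1}=0$, Taylor's formula gives (H1) and (H2), with $\alpha=1+d/n$ and
$$\sigma_j(\chi)=\theta(-1)^j\chi^{(j)}(\alpha)+i\xi\,\frac{\mu_{k+j}}{(k+j)!}\,\chi^{(k+j)}(\alpha).$$
Here
$$F=\theta f_\alpha+i\xi\,\frac{\mu_k}{k!}\,\partial_\alpha^kf_\alpha .$$
Its real part is $f_\alpha$, so (H3) holds. Moreover $\int F\,ds=\theta$, and
$$n\,\sigma_0(\mathrm{id})+\sigma_1(\mathrm{id})=\theta(n+d-1)+i\xi n^k\mu_1,$$
where we used that $\mu_1=0$ if $k\ge2$. Proposition 9 and (10) now give
$$\mathbb E_z\exp\big(-\theta Y_n(1)-i\xi\Delta_n\big)=\exp\Big(\int F\log F\,ds+O(1/n)\Big).$$
By dominated convergence and (24), this tends to
$$\mathbb E\exp\Big(-\theta\,\mathcal R(1)-i\xi\,\frac{\mu_k}{k!}\,\mathcal R^{(k)}(1)\Big).$$
The second fact of Section 6.1 completes the proof. ∎
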